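# A short proof of the Kuijlaars–Tovbis theorem on soliton gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars and Tovbis solved the dispersion relation $G\mu+\sigma u=\varphi$ for the density of states of a soliton gas by minimizing a modified Green energy. We give a short proof of their theorem in full. A Gaussian integral turns the quadratic part of the energy into a squared Hilbert norm, and each part of the theorem then follows by expanding a square. The argument also extends to spectral supports that meet the real axis.

## 1. The theorem and what is new

Measures are positive Radon measures on the upper half-plane $\mathbb C^+$. Put
$$
g(z,w)=\frac1\pi\log\left|\frac{z-\bar w}{z-w}\right|,\qquad G\mu(z)=\int g(z,w)\,d\mu(w).
$$
The *energy* of $\mu$ is $\int G\mu\,d\mu$.

Let $K\subset\mathbb C^+$ be compact, and let $\lambda$ be a finite measure of finite energy with $\operatorname{supp}\lambda=K$. Let $\varphi:K\to\mathbb R$ and $\sigma:K\to[0,\infty)$ be continuous. A Borel function $u:K\to[0,\infty)$ is a *density* of a measure $\mu$ on $K$ if $\sigma\mu=\sigma u\lambda$. Define
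$$
J(\mu)=\int G\mu\,d\mu+\int\sigma u^2\,d\lambda-2\int\varphi\,d\mu
$$
if $\mu$ has a density $u$, and $J(\mu)=+\infty$ otherwise. The function $\sigma u$ is determined outside a $\lambda$-null subset of $\{\sigma>0\}$. Such a set is null for every measure that has a density, so the choice of $u$ does not matter.

**Theorem 1** (Kuijlaars–Tovbis [KT, Theorem 1.3]).

**(a)** $J$ has a unique minimizer $\mu$ among the measures on $K$. It has a density $u\in L^1(\sigma\lambda)$.

**(b)** $G\mu+\sigma u=\varphi$ holds $\mu$-almost everywhere.

**(c)** If $\varphi$ is positive, continuous and superharmonic on all of $\mathbb C^+$, then $G\mu\le\varphi$ on $\mathbb C^+$, and $G\mu=\varphi$ on $K\setminus\operatorname{supp}\mu$.

In [KT], $G\lambda$ is assumed bounded and continuous, which implies our finite-energy hypothesis. For $\varphi=\operatorname{Im}z$ the equation is the first nonlinear dispersion relation of El and Tovbis [ET].

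**Previous work.** The case $\sigma\equiv0$ is classical [ST]. For general $\sigma$, the only proof I know is the original one, and the later papers [TW] and [BT] refer to it. It rests on four lemmas. The longest proves that $J$ is weak\* lower semicontinuous. The proof also quotes the lower semicontinuity and strict convexity of the Green energy, and the existence of the Green equilibrium measure.

**What is new.** The proof in Section 2 needs neither these lemmas nor these quoted results.

- A minimizing sequence is Cauchy in a single Hilbert space that records both the potential and the density. This gives existence, absolute continuity and uniqueness together, with no semicontinuity argument.
- One competitor measure gives both variational conditions.
- The norm that gives uniqueness also gives the inequality in (c).

Section 3 compares the two proofs. Section 4, which is not needed for Theorem 1, deduces the second main theorem of [KT] and treats supports that meet $\mathbb R$.

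**Credit.** The individual devices are classical. The use of the energy norm for minimum problems, and the domination argument in Step 3, go back to Cartan [C]. Formula (1) below is the heat-kernel representation of the Green function. A similar Gaussian representation of the logarithmic energy is used in [BG].

**Background.** We use the following textbook facts. A potential $G\mu\not\equiv\infty$ is superharmonic, and it is harmonic off $\operatorname{supp}\mu$. Conversely:

> **Riesz decomposition** [AG, Theorem 4.4.1]. Every superharmonic function $s\ge0$ on $\mathbb C^+$ is uniquely of the form $G\nu+h$, with $\nu$ a measure and $h$ harmonic. The function $h$ is the greatest harmonic minorant of $s$.

In particular, a potential $G\mu\not\equiv\infty$ determines $\mu$, and its greatest harmonic minorant is $0$. Hence every superharmonic $s$ with $0\le s\le G\mu$ is itself a potential.

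## 2. Proof of Theorem 1

### Step 0. The energy is a squared norm

Give $X=\mathbb C^+\times(0,\infty)$ Lebesgue measure. For $z\in\mathbb C^+$ define a positive function on $X$ by
$$
k_z(\xi,t)=\frac1\pi\left(e^{-t|\xi-z|^2}-e^{-t|\xi-\bar z|^2}\right).
$$
The product $k_zk_w$ is invariant under $\xi\mapsto\bar\xi$, so its $\xi$-integral over $\mathbb C^+$ is half of that over $\mathbb C$. The Gaussian integral $\int_{\mathbb C}e^{-t|\xi-a|^2-t|\xi-b|^2}dA(\xi)=\frac{\pi}{2t}e^{-t|a-b|^2/2}$, followed by Frullani's integral, gives
$$
\int_Xk_zk_w=\frac1{2\pi}\int_0^\infty\left(e^{-t|z-w|^2/2}-e^{-t|z-\bar w|^2/2}\right)\frac{dt}{t}=g(z,w).\tag{1}
$$
Put $\hat\mu=\int k_z\,d\mu(z)$. By Tonelli's theorem, for all measures $\mu,\nu$ on $\mathbb C^+$,
$$
G\mu(z)=\int_Xk_z\,\hat\mu,\qquad \int G\mu\,d\nu=\int_X\hat\mu\,\hat\nu.\tag{2}
$$
Thus $\mu$ has finite energy exactly when $\hat\mu\in L^2(X)$. In that case $\hat\mu$, as an element of $L^2(X)$, determines $G\mu$ and hence $\mu$.

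Let $\mathcal C$ be the set of measures on $K$ with $J<\infty$. These are the measures that have a density $u$ with
$$
T\mu:=(\hat\mu,u)\in L^2(X)\oplus L^2(\sigma\lambda).
$$
The set $\mathcal C$ is a convex cone, contains $\lambda$, and is closed under restriction to Borel sets. The map $T$ is injective and preserves non-negative linear combinations. By (2), for $\mu,\nu\in\mathcal C$,
$$
J(\mu)=\|T\mu\|^2-2\int\varphi\,d\mu,\qquad \langle T\mu,T\nu\rangle=\int(G\mu+\sigma u)\,d\nu.\tag{3}
$$

### Step 1. Proof of (a)

On $K\times K$ we have $g(z,w)=\frac1{2\pi}\log\bigl(1+\frac{4\operatorname{Im}z\operatorname{Im}w}{|z-w|^2}\bigr)\ge c$ for some $c>0$. Therefore
$$
J(\mu)\ge c\,\mu(K)^2-2\max_K|\varphi|\,\mu(K).
$$
Since $J(0)=0$, the number $m=\inf J$ is finite, and a minimizing sequence $\mu_n\in\mathcal C$ has bounded mass. Passing to a subsequence, assume that $\mu_n\to\mu$ weak\*.

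For $\alpha,\beta\in\mathcal C$ the parallelogram law gives
$$
\|T\alpha-T\beta\|^2=2J(\alpha)+2J(\beta)-4J\Bigl(\frac{\alpha+\beta}2\Bigr)\le2J(\alpha)+2J(\beta)-4m.
$$
So there is at most one minimizer, and the sequence $T\mu_n=(\hat\mu_n,u_n)$ is Cauchy. Let $(p,u)$ be its limit, with $u\ge0$.

Since $k_z(\xi,t)$ is continuous in $z$, we have $\hat\mu_n\to\hat\mu$ pointwise, so $p=\hat\mu$. Letting $n\to\infty$ in
$$
\int f\sigma\,d\mu_n=\int fu_n\,\sigma\,d\lambda,\qquad f\in C(K),
$$
shows that $u$ is a density of $\mu$. Hence $T\mu_n\to T\mu$, and $J(\mu)=m$ by (3). Finally, $u\in L^2(\sigma\lambda)\subset L^1(\sigma\lambda)$.

### Step 2. Proof of (b)

Put $F=G\mu+\sigma u-\varphi$. By (3), $F$ is integrable with respect to every $\nu\in\mathcal C$, and for $0<t\le1$,
$$
0\le J\bigl((1-t)\mu+t\nu\bigr)-J(\mu)=2t\int F\,d(\nu-\mu)+t^2\|T\nu-T\mu\|^2 .
$$
Letting $t\to0$ gives $\int F\,d(\nu-\mu)\ge0$. Given $\tau\in\mathcal C$, take $\nu$ to be the restriction of $2\mu+\tau$ to $\{F<0\}$. The inequality becomes
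$$
\int|F|\,d\mu+\int_{\{F<0\}}|F|\,d\tau\le0 .
$$
Thus
$$
F=0\quad\mu\text{-a.e.},\qquad F\ge0\quad\tau\text{-a.e. for every }\tau\in\mathcal C.\tag{4}
$$
The first statement is (b).

### Step 3. Proof of (c)

The function $\min(G\mu,\varphi)$ is superharmonic and lies between $0$ and $G\mu$. So it equals $G\nu$ for some measure $\nu$ on $\mathbb C^+$. Since $\sigma u\ge0$, part (b) shows that $G\nu=G\mu$ $\mu$-a.e. By (2),
$$
\int_X\hat\nu^2=\int G\nu\,d\nu\le\int G\mu\,d\nu=\int_X\hat\mu\hat\nu=\int G\nu\,d\mu=\int G\mu\,d\mu=\int_X\hat\mu^2<\infty .
$$
Hence $\int_X(\hat\mu-\hat\nu)^2\le0$. By (2) again, $G\mu=G\nu\le\varphi$ everywhere on $\mathbb C^+$.

On $V=K\setminus\operatorname{supp}\mu$ we have $\sigma u=0$ $\lambda$-a.e. So (4) with $\tau=\lambda$ gives $G\mu\ge\varphi$ $\lambda$-a.e. on $V$. Both sides are continuous on $V$, and $V$ is relatively open in $\operatorname{supp}\lambda$. The inequality therefore holds at every point of $V$, and so $G\mu=\varphi$ there. ∎

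## 3. Comparison with the original proof

| Task | In [KT] | Here |
|---|---|---|
| Mass bound | Green equilibrium problem (Lemma 3.2) | $g\ge c$ on $K\times K$ |
| The limit has a density and minimizes $J$ | Semicontinuity of the energy (quoted), then a duality estimate, Radon–Nikodym and truncation (Lemma 3.1) | Limit of a Cauchy sequence |
| Uniqueness | Strict convexity (quoted) | The same parallelogram law |
| Variational conditions | Lemmas 3.3 and 3.4, and three arguments by contradiction | One competitor |
| $G\mu\le\varphi$ | First on the support, then by the maximum principle | $\int_X(\hat\mu-\hat\nu)^2\le0$ |

Step 0 proves the positive definiteness of the Green energy, which the original proof quotes in the form of strict convexity.

The last row also removes a subtle point. The maximum principle on $\mathbb C^+\setminus\operatorname{supp}\mu$ needs a bound on the *upper* limit of $G\mu$ at the support, whereas $G\mu$ is only known to be *lower* semicontinuous. That route therefore requires an additional argument of Maria–Frostman type, which [KT] leaves implicit. Step 3 involves no boundary values.

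## 4. Two by-products

### The pointwise equation

The second main theorem of [KT] follows quickly from (4). Let $S=\{z\in K:\sigma(z)>0\}$ and $S_0=K\setminus S$.

A set $A$ is *thin* at $z_0$ if $z_0$ is not a limit point of $A$, or if some function $s$, superharmonic near $z_0$, satisfies $\liminf s(z)>s(z_0)$ as $z\to z_0$ in $A\setminus\{z_0\}$. A union of two sets thin at $z_0$ is thin at $z_0$, as one sees by adding the two functions.

**Corollary 2** (cf. [KT, Theorem 1.6]). Assume that $G\lambda$ is bounded and continuous.

1. $G\mu$ is continuous on $S$, and the density can be chosen to equal the continuous function $(\varphi-G\mu)^+/\sigma$ on $S$. Under the hypothesis of (c), $G\mu+\sigma u=\varphi$ then holds everywhere on $S$.
2. Under the hypothesis of (c), $G\mu(z_0)=\varphi(z_0)$ at every $z_0\in S_0$ at which $S_0$ is not thin.

*Proof.* (1) By (4), $F\ge0$ $\lambda$-a.e., with equality $\lambda$-a.e. where $\sigma u>0$. This says that $\sigma u=(\varphi-G\mu)^+$ $\lambda$-a.e. In particular, if $D$ is a small open disc about a point of $S$, then $\mu|_D\le M\lambda$ for some constant $M$.

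As in [KT], the functions $G(\mu|_D)$ and $G(M\lambda-\mu|_D)$ are lower semicontinuous with continuous sum, so both are continuous. The remaining part $G(\mu-\mu|_D)$ is harmonic in $D$. Under the hypothesis of (c), $(\varphi-G\mu)^+=\varphi-G\mu$.

(2) The set $E=\{z\in S_0:G\mu(z)<\varphi(z)\}$ is a countable union of compact sets. A measure of finite energy carried by $E$ lies in $\mathcal C$, with density $0$, so it vanishes by (4). Thus $E$ is polar. A polar set that is a countable union of compact sets is thin at every point [R, Theorem 3.8.2].

If $G\mu(z_0)<\varphi(z_0)$, then $S_0\setminus E$ is also thin at $z_0$, by taking $s=G\mu$ in the definition. Then $S_0$ is thin at $z_0$, a contradiction. So $G\mu(z_0)\ge\varphi(z_0)$, and (c) gives equality. ∎

For general $\varphi$, dropping the positive part in (1) changes $u$ only on a $\mu$-null set and gives the equation on $S$ as stated in [KT]. The modified function need not be a density, as $\varphi\equiv-1$ shows.

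### Supports that meet the real axis

This case is left open in [KT, §1.2], although a result for curves meeting $\mathbb R$ transversally is announced in [KT, Remark 2.1]. For $\sigma\equiv0$ and finite unions of continua, see [BT]. Our proof needs one additional estimate. Write $y=\operatorname{Im}z$.

**Theorem 3.** Let $L\subset\mathbb C^+\cup\mathbb R$ be compact and let $K=L\cap\mathbb C^+$. Let $\lambda$ be a finite measure of finite energy whose support in $\mathbb C^+$ is $K$. Let $\sigma\ge0$ and $\psi$ be continuous on $L$, and let $\varphi=y\psi$ on $K$. Set $J=+\infty$ on measures of infinite energy. Then (a), (b) and (c) hold, with measures on $K$ now allowed to have infinite mass.

This includes the physical case $\varphi=\operatorname{Im}z$, with no regularity assumption on how $L$ meets $\mathbb R$.

*Proof.* We have
$$
g(z,w)=-\frac1{2\pi}\log\Bigl(1-\frac{4\operatorname{Im}z\operatorname{Im}w}{|z-\bar w|^2}\Bigr)\ge\frac{2\operatorname{Im}z\operatorname{Im}w}{\pi|z-\bar w|^2}.
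$$
On a square $Q=[a,a+\varepsilon)\times(0,\varepsilon)$ we have $|z-\bar w|^2\le5\varepsilon^2$. So every measure $\mu$ on $K$ satisfies $\bigl(\int_Qy\,d\mu\bigr)^2\le8\varepsilon^2\int_QG\mu\,d\mu$.

Let $L\subset\{|z|<r\}$ and $0<\varepsilon\le r$. At most $3r/\varepsilon$ disjoint such squares cover $K\cap\{y<\varepsilon\}$. By the Cauchy–Schwarz inequality,
$$
\Bigl(\int_{\{y<\varepsilon\}}y\,d\mu\Bigr)^2\le24\,r\varepsilon\int G\mu\,d\mu.\tag{5}
$$
With $\varepsilon=r$ this bounds $\int y\,d\mu$ and $\int|\varphi|\,d\mu$ by a constant times $\|T\mu\|$. Hence $J$ is well defined and bounded below, and $\|T\mu_n\|$ and $\int y\,d\mu_n$ are bounded along a minimizing sequence.

Pass to a subsequence along which $y\mu_n$ converges weak\* on $L$. By (5) the limit gives no mass to $\mathbb R$, so it equals $y\mu$ for a measure $\mu$ on $K$. Thus $\int f\,d\mu_n\to\int f\,d\mu$ for all $f\in y\,C(L)$.

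This class of test functions contains $\varphi$ and every continuous function with compact support in $K$. It contains $z\mapsto k_z(\xi,t)$, which is smooth and odd in $y$. It is also closed under multiplication by $\sigma$ and contained in $L^2(\sigma\lambda)$. So Step 1, from the parallelogram law onwards, applies with $y\,C(L)$ in place of $C(K)$. Steps 0, 2 and 3 apply unchanged. ∎
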